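\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\title{The S-inequality for the principal frequency\\ in the Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p\le2$. Among origin-symmetric convex sets with a prescribed first Dirichlet eigenvalue of the Gaussian $p$-Laplacian, strips are shown to be the only sets whose eigenvalue decays most slowly under dilation. This is the spectral counterpart of the S-inequality of Lata\l a and Oleszkiewicz, and it is new also for the Ornstein--Uhlenbeck operator. It yields a sharp, dimension-free Brunn--Minkowski inequality for the eigenvalue, with equality exactly for parallel strips. The proof replaces symmetrization with a test function that depends on the logarithmic gradient of the eigenfunction.
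\end{abstract}

\section{Introduction}

Let $N\ge2$, let $\phi_N(x)=(2\pi)^{-N/2}e^{-|x|^2/2}$, and let $\gamma_N$ be the measure on $\R^N$ with density $\phi_N$. For $p>1$, the Gaussian principal frequency of an open set $\Omega\subset\R^N$ is
\begin{equation}\label{eigen}
\lambda_p(\Omega)=\inf_{v\in C_0^\infty(\Omega)\setminus\{0\}}
\frac{\int_\Omega|Dv|^p\di\gamma_N}{\int_\Omega|v|^p\di\gamma_N}.
\end{equation}
When $\gamma_N(\Omega)<1$, it is the first eigenvalue of the problem
\begin{equation}\label{pde}
\begin{cases}
-\dive\bigl(\phi_N|Du|^{p-2}Du\bigr)=\lambda\,\phi_N|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}

The classical sharp bounds for $\lambda_p$ compare $\Omega$ with a half-space. Half-spaces minimize $\lambda_p$ at fixed Gaussian measure \cite{E}. They also minimize it at fixed torsional rigidity. This Gaussian form of the theorem of Kohler-Jobin \cite{KJ} is due to Herscovici and Livshyts \cite{HL} for $p=2$, and to Chiacchio, Ferone, Mercaldo and Wang \cite{CFMW} for all $p>1$. The latter authors attach to $\Omega$ a one-parameter family of equivalent half-spaces and show that the family is monotone.

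For origin-symmetric convex sets, half-spaces are no longer competitors, and optimal Gaussian inequalities are much harder to find (see \cite{Liv,Mi}). A central result in this class is the S-inequality. It was conjectured by Shepp in 1969 and proved by Lata\l a and Oleszkiewicz \cite{LO}, after a partial result of Kwapie\'n and Sawa \cite{KS}. Its extremal sets are the strips
\[
S_a=\{x\in\R^N:|x_1|<a\},\qquad a>0.
\]
It states that, if $K$ is convex and origin-symmetric and $\gamma_N(K)=\gamma_N(S_a)$, then $\gamma_N(RK)\ge\gamma_N(S_{Ra})$ for all $R\ge1$.

Several other Gaussian inequalities for convex sets have spectral versions. Colesanti, Francini, Livshyts and Salani \cite{CFLS} proved that $\lambda_2$ is convex under Minkowski combinations, and Colesanti, Qin and Salani \cite{CQS} extended this to all $p>1$. Faifman and Polterovich \cite{FP} obtained spectral forms of the B-theorem and of a refined correlation inequality, by applying the inequalities for measures on a space of paths. The S-inequality cannot be transferred in this way. The paths that stay in a strip do not form a strip in path space, and the bound obtained there gives only the trivial inequality $\lambda_2(RK)\le\lambda_2(K)$ in the limit of large times.

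In this paper we prove the spectral S-inequality for $1<p\le2$. Let $\K$ be the class of nonempty open convex sets $K\ne\R^N$ such that $K=-K$. By a \emph{strip} we mean any rotation of a set $S_a$. We show that, for $K\in\K$,
\begin{equation}\label{Sintro}
\lambda_p(K)=\lambda_p(S_a)\quad\Longrightarrow\quad
\lambda_p(RK)\le\lambda_p(S_{Ra})\quad\text{for every }R>1,
\end{equation}
with strict inequality unless $K$ is a strip. As in \cite{CFMW}, the result says that a family of equivalent model sets is monotone. If $a_p(K)$ is defined by
\begin{equation}\label{width}
\lambda_p\bigl(S_{a_p(K)}\bigr)=\lambda_p(K),
\end{equation}
then \eqref{Sintro} means that $R\mapsto a_p(RK)/R$ is nondecreasing.

This monotonicity makes up for the lack of homogeneity of $\lambda_p$. In the Euclidean setting, homogeneity turns the convexity of the eigenvalue, due to Brascamp and Lieb \cite{BL}, into a Brunn--Minkowski inequality for its power $-1/2$. The authors of \cite{CFLS} point out that this step is unavailable in the Gauss space, and they ask what can be gained for symmetric sets (see also \cite{MS,NS} on Gaussian inequalities of this type). From \eqref{Sintro} we obtain
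\begin{equation}\label{BMintro}
a_p(K+L)\ge a_p(K)+a_p(L),\qquad K,L\in\K,
\end{equation}
with equality exactly for parallel strips. In every dimension, this is the best possible upper bound for $\lambda_p(K+L)$ in terms of $\lambda_p(K)$ and $\lambda_p(L)$. We also obtain the optimal upper bound for the Gaussian eigenvalue in terms of the Euclidean one, and the analogues of \eqref{Sintro} and \eqref{BMintro} for the Gaussian Cheeger constant.

The proof does not use rearrangements or the result of \cite{LO}. The derivative of $\lambda_p(RK)$ with respect to $R$ is controlled by an integral of $x\cdot D\log u$, where $u$ is the eigenfunction. The log-concavity of $u$, proved in \cite{CFLS,CQS}, gives a pointwise lower bound for this quantity in terms of $|D\log u|$. This first step is in the spirit of the one-dimensional gradient comparisons of \cite{Kr,AC}. It is not enough, because the distribution of $|D\log u|$ is unknown. The main step is to test the equation with $u\,\psi(|D\log u|^{p-1})$, where $\psi$ solves a first order equation on the strip, much as in Stein's method \cite{St}. This writes the deficit as the sum of two nonnegative integrals.

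The assumption $p\le2$ enters at one point only, in Proposition \ref{mult}. We do not know whether \eqref{Sintro} holds for $p>2$.

Section \ref{prel} recalls the properties of eigenfunctions on convex sets and estimates the effect of a dilation. Section \ref{strip} treats the strip and constructs $\psi$. The two comparison results are in Section \ref{comp}, and the main theorems are in Section \ref{main}. Section \ref{expl} gives explicit statements for $p=2$ and $p=1$. Two routine proofs are postponed to Section \ref{app}.

\section{Preliminary results}\label{prel}

Unless otherwise stated, $1<p\le2$ and $q=p/(p-1)$, so that $q\ge2$. We write $W_0^{1,p}(\Omega,\phi_N)$ for the closure of $C_0^\infty(\Omega)$ in the norm $\bigl(\int(|v|^p+|Dv|^p)\di\gamma_N\bigr)^{1/p}$.

Every $K\in\K$ lies in a strip, so $\gamma_N(K)<1$. We shall use the standard fact that $W_0^{1,p}(K,\phi_N)$ embeds compactly in $L^p(K,\phi_N)$. A nonnegative, nontrivial weak solution of \eqref{pde} in $K$ is positive and of class $C^1$ in $K$, and it is smooth where its gradient does not vanish \cite{Tr,To}.

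\subsection{Eigenfunctions on convex sets}

The following results are taken from \cite{CQS}; for $p=2$ they are in \cite{CFLS}.

\begin{theorem}\label{known}
Let $p>1$ and let $K,L\subset\R^N$ be bounded, open and convex. The first eigenvalue of $K$ is simple. A positive first eigenfunction is continuous on $\overline K$, vanishes on $\partial K$ and is log-concave. Moreover,
\begin{equation}\label{convex}
\lambda_p\bigl(tK+(1-t)L\bigr)\le t\lambda_p(K)+(1-t)\lambda_p(L),\qquad 0<t<1.
\end{equation}
\end{theorem}

The extremal sets of our problem are unbounded, so we need the following extension. It is proved in Section \ref{app}.

\begin{proposition}\label{approx}
Let $K\in\K$ and $K_n=K\cap\{|x|<n\}$. Let $u_n$ be the positive first eigenfunction of $K_n$ with $\int u_n^p\di\gamma_N=1$. Then $\lambda_p(K_n)\to\lambda_p(K)$. The set $K$ has a positive, even, log-concave first eigenfunction $u$ with $\int u^p\di\gamma_N=1$, and $D\log u_n\to D\log u$ pointwise in $K$ along a subsequence. Inequality \eqref{convex} holds for all $K,L\in\K$.
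\end{proposition}

Given $K\in\K$, we always denote by $u$ this eigenfunction, and we put
\[
\lambda=\lambda_p(K),\qquad \mathrm d\mu=u^p\di\gamma_N,\qquad w=-\log u,\qquad s=|Dw|^{p-1}.
\]
Thus $\mu$ is a probability measure on $K$, and $\int s^q\di\mu=\lambda$. On the open set $K'=\{x\in K:Dw(x)\neq0\}$ we define
\begin{equation}\label{not}
\theta=\frac{Dw}{|Dw|},\qquad y=x\cdot\theta,\qquad
\kappa=\dive\theta=\frac{\Delta w-D^2w\,\theta\cdot\theta}{|Dw|}.
\end{equation}
These are the outer normal, the support function and the mean curvature of the sublevel set of $w$ through $x$. We set $y=\kappa=0$ on $K\setminus K'$.

Since $w$ is even and convex, its minimum is at the origin. Hence $u$ is bounded, and on $K'$ we have
\[
y>0,\qquad\kappa\ge0,\qquad \theta\cdot Ds=(p-1)|Dw|^{p-2}D^2w\,\theta\cdot\theta\ge0.
\]
Since $|Du|^{p-2}Du=-u^{p-1}s\,\theta$, equation \eqref{pde} takes the form
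\begin{equation}\label{ric}
\theta\cdot Ds+s\kappa=\lambda+(p-1)s^q+sy\qquad\text{in }K'.
\end{equation}

\subsection{Dilations}

The behaviour of the eigenvalue under dilation is governed by
\begin{equation}\label{J}
J(K)=\int_K sy\di\mu=-\int_K u\,|Du|^{p-2}Du\cdot x\di\gamma_N.
\end{equation}
This integral is finite by H\"older's inequality, because $u$ is bounded.

\begin{proposition}\label{dil}
For $K\in\K$ and $R>1$ we have
\begin{equation}\label{dil1}
R^p\lambda_p(RK)\le\lambda_p(K)-(R^2-1)\,
\frac{\int_K sy\,u^pe^{-R^2|x|^2/2}\di x}{\int_K u^pe^{-R^2|x|^2/2}\di x}.
\end{equation}
Consequently,
\begin{equation}\label{dil2}
\limsup_{R\to1^+}\frac{\lambda_p(RK)-\lambda_p(K)}{R-1}\le-p\lambda_p(K)-2J(K).
\end{equation}
\end{proposition}

\begin{proof}
Since $\phi_N(Rx)\le\phi_N(x)$, the function $u(\cdot/R)$ belongs to $W_0^{1,p}(RK,\phi_N)$. Put $\eta(x)=e^{-(R^2-1)|x|^2/2}$. A change of variables in the Rayleigh quotient gives
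\[
R^p\lambda_p(RK)\le\frac{\int_K|Du|^p\eta\di\gamma_N}{\int_Ku^p\eta\di\gamma_N}.
\]
Testing \eqref{pde} with $u\eta$, we find
\[
\int_K|Du|^p\eta\di\gamma_N+(R^2-1)\int_K sy\,u^p\eta\di\gamma_N=\lambda\int_Ku^p\eta\di\gamma_N .
\]
This proves \eqref{dil1}. By dominated convergence, the quotient in \eqref{dil1} tends to $J(K)$ as $R\to1^+$, and \eqref{dil2} follows.
\end{proof}

\section{The problem on a strip}\label{strip}

Put $\ell(a)=\lambda_p(S_a)$. By Fubini's theorem, $\ell(a)$ is the first eigenvalue of $(-a,a)$ with weight $\phi_1$, and the first eigenfunctions of $S_a$ depend on $x_1$ only. Let $U$ be the first eigenfunction of $(-a,a)$ with $U(0)=1$. It is even and belongs to $C^1([-a,a])$. It satisfies $U'<0$ on $(0,a]$ and
\begin{equation}\label{intU}
|U'(\tau)|^{p-1}\phi_1(\tau)=\ell(a)\int_0^\tau U^{p-1}\phi_1,\qquad0\le\tau\le a.
\end{equation}
On $[0,a)$ we define
\[
\sigma=\Bigl(-\frac{U'}U\Bigr)^{p-1},\qquad m=U^p\phi_1 .
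\]
Writing $\lambda=\ell(a)$, we obtain from \eqref{intU}
\begin{equation}\label{ode}
\sigma'=\lambda+(p-1)\sigma^q+\tau\sigma,\qquad\sigma(0)=0,\qquad
(m\sigma)'=m\,(\lambda-\sigma^q).
\end{equation}
The product $m\sigma=U|U'|^{p-1}\phi_1$ vanishes at both $0$ and $a$.

By \eqref{ode}, $\sigma$ is increasing and strictly convex, and it tends to $+\infty$ at $a$. Its inverse
\[
Y:[0,+\infty)\to[0,a)
\]
is therefore increasing, strictly concave and of class $C^1$, with $Y(0)=0$. Finally, we set
\[
j(a)=J(S_a)=\frac{\int_0^a\tau\sigma m\di\tau}{\int_0^am\di\tau}>0.
\]

The next proposition says that \eqref{dil2} is an equality for strips. It also shows that \eqref{width} defines $a_p(K)\in(0,+\infty)$ for every $K\in\K$. The proof is in Section \ref{app}.

\begin{proposition}\label{ell}
The function $\ell$ is a decreasing $C^1$ bijection of $(0,+\infty)$ onto itself, and
\begin{equation}\label{shape}
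a\,\ell'(a)=-p\,\ell(a)-2j(a).
\end{equation}
\end{proposition}

We now construct the function used to test the equation.

\begin{proposition}\label{mult}
Let $a>0$, $\lambda=\ell(a)$ and $j=j(a)$. There is a bounded function $\psi\in C([0,+\infty))\cap C^1((0,+\infty))$, with $\psi(0)=-j/\lambda$, such that for every $s>0$
\begin{equation}\label{stein}
(\lambda-s^q)\,\psi(s)+s\psi'(s)\bigl(\lambda+(p-1)s^q+sY(s)\bigr)=sY(s)-j
\end{equation}
and
\begin{equation}\label{bounds}
0<s\psi'(s)<1.
\end{equation}
\end{proposition}

\begin{proof}
We define $\psi$ by
\begin{equation}\label{psi}
\psi(\sigma(\tau))=\frac1{m(\tau)\sigma(\tau)}\int_0^\tau\bigl(\xi\sigma(\xi)-j\bigr)m(\xi)\di\xi,
\qquad0<\tau<a.
\end{equation}
Since $\sigma'(0)=\lambda$, we have $\psi(s)\to-j/\lambda$ as $s\to0^+$. Multiplying \eqref{psi} by $m\sigma$, differentiating and using \eqref{ode}, we get \eqref{stein}.

The function $\xi\sigma(\xi)-j$ is strictly increasing, and its integral against $m$ over $(0,a)$ is zero. Hence $\psi<0$.

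To prove \eqref{bounds}, define $Z$ on $[0,+\infty)$ by $Z(s^q)=sY(s)$. Then
\[
Z'(s^q)=\frac{s^{2-q}}q\Bigl(\frac{Y(s)}s+Y'(s)\Bigr).
\]
The factor in brackets is positive and strictly decreasing. The factor $s^{2-q}$ is nonincreasing because $q\ge2$. Thus $Z$ is strictly concave.

Fix $\tau_0\in(0,a)$, and put $s_0=\sigma(\tau_0)$ and $c=\psi(s_0)$. The function
\[
h(t)=Z(t)-j-c\,(\lambda-t)
\]
is strictly concave on $[0,+\infty)$. By \eqref{ode} and \eqref{psi},
\[
\int_0^\tau h(\sigma^q)\,m\di\xi=\int_0^\tau(\xi\sigma-j)\,m\di\xi-c\,m(\tau)\sigma(\tau)
\]
vanishes at $\tau=0$, at $\tau=\tau_0$ and at $\tau=a$. By Rolle's theorem, $h$ has zeros $t_1,t_2$ with $0<t_1<s_0^q<t_2$. Strict concavity then gives
\[
h(s_0^q)>0,\qquad h(0)=-j-c\lambda<0.
\]
The second inequality shows that $c>-j/\lambda$, so $\psi$ is bounded. Together with $c<0$, it also gives
\[
0<h(s_0^q)=s_0Y(s_0)+h(0)+c\,s_0^q<s_0Y(s_0).
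\]
On the other hand, \eqref{stein} says that
\[
h(s_0^q)=s_0\psi'(s_0)\bigl(\lambda+(p-1)s_0^q+s_0Y(s_0)\bigr).
\]
This proves \eqref{bounds} at the arbitrary point $s_0$.
\end{proof}

\section{Comparison results}\label{comp}

In this section $K\in\K$ and $a=a_p(K)$, so that $\lambda_p(K)=\ell(a)=\lambda$. The functions $\sigma$, $Y$ and $\psi$ are those of the strip $S_a$. The first comparison is pointwise.

\begin{theorem}\label{point}
We have $y\ge Y(s)$ in $K$.
\end{theorem}

\begin{proof}
Both sides vanish outside $K'$, and $Y<a$. It is therefore enough to prove that
\begin{equation}\label{goal}
s(x_0)\le\sigma(y_0)\qquad\text{whenever }x_0\in K'\text{ and }y_0=y(x_0)<a.
\end{equation}

Assume first that $K$ is bounded. Put $e=\theta(x_0)$ and
\[
f(\tau)=\min\{w(x):x\in K,\ x\cdot e=\tau\},
\]
for $\tau$ in the open interval $\{x\cdot e:x\in K\}$. The minimum exists because $w\to+\infty$ at $\partial K$. The function $f$ is even and convex.

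Let $x$ be a minimum point for the value $\tau$. Then $Dw(x)$ is parallel to $e$, and
\begin{equation}\label{touch}
f(\tau+\delta)\le w(x+\delta e)\quad\text{for small }|\delta|,\qquad f(\tau)=w(x).
\end{equation}
Since $f$ is convex, it follows that $f$ is differentiable at $\tau$ and that $Dw(x)=f'(\tau)e$. Thus $f$ is of class $C^1$ and $f'(0)=0$. By convexity, $x_0$ is a minimum point for $\tau=y_0$, so $f'(y_0)^{p-1}=s(x_0)>0$.

Let $\tau_0\in[0,y_0)$ be the last zero of $f'$, and put $g=(f')^{p-1}$ on $[\tau_0,y_0]$. If $\tau\in(\tau_0,y_0)$, a minimum point $x$ lies in $K'$, and $\theta(x)=e$, $y(x)=\tau$, $s(x)=g(\tau)$. From \eqref{touch}, \eqref{ric} and $\kappa\ge0$ we get
\[
\limsup_{\delta\to0}\frac{f(\tau+\delta)+f(\tau-\delta)-2f(\tau)}{\delta^2}
\le D^2w(x)\,e\cdot e\le\frac{\lambda+(p-1)g(\tau)^q+\tau g(\tau)}{(p-1)f'(\tau)^{p-2}} .
\]
The right-hand side is a continuous function of $\tau\in(\tau_0,y_0)$. Subtracting from $f$ a second primitive of it, we obtain a concave function. Since $f$ is convex, $f'$ is then locally Lipschitz in $(\tau_0,y_0)$, and
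\[
0\le g'\le\lambda+(p-1)g^q+\tau g\qquad\text{a.e. in }(\tau_0,y_0).
\]
Moreover $g(\tau_0)=0\le\sigma(\tau_0)$. Comparing with \eqref{ode} by Gronwall's lemma, we find $g(y_0)\le\sigma(y_0)$, which is \eqref{goal}.

If $K$ is unbounded, we apply this to the sets $K_n$ of Proposition \ref{approx}. Along a subsequence, the corresponding values $s_n(x_0)$ and $y_n(x_0)$ converge to $s(x_0)$ and $y_0$. Since $\lambda_p(K_n)\to\lambda$, the solutions $\sigma_n$ of the initial value problem in \eqref{ode} converge to $\sigma$ locally uniformly in $[0,a)$. Hence \eqref{goal} passes to the limit.
\end{proof}

The second comparison is the infinitesimal form of the main result.

\begin{theorem}\label{integral}
With $k(s)=s\psi'(s)\in(0,1)$, we have
\begin{equation}\label{deficit}
J(K)-j(a)=\int_{K'}\bigl(1-k(s)\bigr)\,s\,\bigl(y-Y(s)\bigr)\di\mu+\int_{K'}k(s)\,s\,\kappa\di\mu .
\end{equation}
In particular $J(K)\ge j(a)$. Equality holds if and only if $K$ is a strip.
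\end{theorem}

\begin{proof}
\emph{Step 1: the identity.} For $\delta>0$ put $\psi_\delta(x)=\psi(\max\{s(x),\delta\})$. This function is bounded. It is locally Lipschitz in $K$, because $s$ is continuous in $K$ and smooth in $K'$. Let $\zeta$ be a Lipschitz function with compact support in $K$. Testing \eqref{pde} with $\zeta\psi_\delta$ gives
\begin{equation}\label{test}
\int_K\psi_\delta\,|Du|^{p-2}Du\cdot D\zeta\di\gamma_N
=\int_K\zeta\,u^{p-1}\Bigl(\lambda\psi_\delta+\chi_{\{s>\delta\}}\,k(s)\,\theta\cdot Ds\Bigr)\di\gamma_N .
\end{equation}
Both terms on the left of \eqref{ric} are nonnegative. Hence, on $K'$,
\begin{equation}\label{dom}
0\le\theta\cdot Ds\le F,\qquad0\le s\kappa\le F,\qquad
\text{where }F=\lambda+(p-1)s^q+sy\in L^1(\mu).
\end{equation}

Choose $v_n\in C_0^\infty(K)$ converging to $u$ in $W_0^{1,p}(K,\phi_N)$, and take $\zeta=\min\{(v_n)_+,u\}$ in \eqref{test}. These functions also converge to $u$ in $W_0^{1,p}(K,\phi_N)$, and they lie between $0$ and $u$. By \eqref{dom} and dominated convergence, we may let $n\to\infty$ and then $\delta\to0$. Since $|Du|^p=u^ps^q$, we obtain
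\begin{equation}\label{zero}
\int_K(\lambda-s^q)\,\psi(s)\di\mu+\int_{K'}k(s)\,\theta\cdot Ds\di\mu=0.
\end{equation}

On $K'$, equations \eqref{ric} and \eqref{stein} give
\begin{align*}
(\lambda-s^q)\psi(s)+k(s)\,\theta\cdot Ds
&=sY(s)-j(a)+k(s)\,s\bigl(y-Y(s)\bigr)-k(s)\,s\kappa\\
&=sy-j(a)-\bigl(1-k(s)\bigr)s\bigl(y-Y(s)\bigr)-k(s)\,s\kappa .
\end{align*}
On $K\setminus K'$ we have $s=0$, and so $(\lambda-s^q)\psi(s)=-j(a)=sy-j(a)$. Inserting these expressions in \eqref{zero} proves \eqref{deficit}. Both integrands in \eqref{deficit} are nonnegative, by Theorem \ref{point}, \eqref{bounds} and $\kappa\ge0$.

\smallskip
\emph{Step 2: the equality case.} For a strip, $J(K)=j(a)$ by definition. Conversely, suppose that $J(K)=j(a)$. Then $\kappa=0$ and $y=Y(s)$ everywhere in $K'$.

The matrix $D^2w$ is nonnegative, and $\kappa=0$ means that its trace on $\theta^\perp$ is zero. Hence $D^2w$ is a multiple of $\theta\otimes\theta$, and
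\[
D\theta=|Dw|^{-1}(I-\theta\otimes\theta)D^2w=0\qquad\text{in }K'.
\]
The set $K'$ is not empty, since $\lambda>0$. Let $O$ be one of its components. On $O$ the field $\theta$ is a constant vector $e$, and the relation $y=Y(s)$ reads
\[
0<x\cdot e<a,\qquad s(x)=\sigma(x\cdot e).
\]

Let $K_+=K\cap\{x\cdot e>0\}$. If $x\in K_+$ is a limit of points of $O$, then $s(x)>0$ by continuity, so $x\in K'$ and therefore $x\in O$. Thus $O$ is open and closed in the convex set $K_+$, which gives $O=K_+$. By symmetry, $K$ is contained in the strip $S=\{|x\cdot e|<a\}$, and $u(x)=u(0)\,U(x\cdot e)$ in $K$.

The extension of $u$ by zero belongs to $W^{1,p}_{\rm loc}(\R^N)$, while $U(x\cdot e)$ is positive and $C^1$ in $S$. Hence $\chi_K\in W^{1,p}_{\rm loc}(S)$, and so $\chi_K=1$ a.e. in $S$. Since $K$ is open and convex, $K=S$.
\end{proof}

\section{Main results}\label{main}

\begin{theorem}\label{S}
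Let $1<p\le2$, and let $K\in\K$ and $a>0$ satisfy $\lambda_p(K)=\lambda_p(S_a)$. Then
\[
\lambda_p(RK)\le\lambda_p(S_{Ra})\quad\text{for }R>1,\qquad
\lambda_p(RK)\ge\lambda_p(S_{Ra})\quad\text{for }0<R<1.
\]
If $K$ is not a strip, then $R\mapsto a_p(RK)/R$ is strictly increasing on $(0,+\infty)$, and all these inequalities are strict.
\end{theorem}

\begin{proof}
For a strip there is nothing to prove, so assume that $K$ is not a strip. Put $A(R)=a_p(RK)$. The sets $RK$ increase with $R$, so $A$ is nondecreasing.

Fix $R>0$. Applying \eqref{dil2}, Theorem \ref{integral} and \eqref{shape} to the set $RK$, we get
\begin{align*}
\limsup_{\rho\to1^+}\frac{\ell(A(\rho R))-\ell(A(R))}{\rho-1}
&\le-p\,\ell(A(R))-2J(RK)\\
&<-p\,\ell(A(R))-2j(A(R))=A(R)\,\ell'(A(R)).
\end{align*}
Since $\ell'<0$, it follows that $RA'(R)>A(R)$ wherever $A$ is differentiable, that is, almost everywhere. The function $\log A$ is nondecreasing. Hence, for $R_1<R_2$,
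\[
\log\frac{A(R_2)}{A(R_1)}\ge\int_{R_1}^{R_2}\frac{A'(R)}{A(R)}\di R>\log\frac{R_2}{R_1}.
\]
Thus $A(R)/R$ is strictly increasing. The inequalities follow because $A(1)=a$ and $\ell$ is strictly decreasing.
\end{proof}

We can now carry out the classical argument that deduces a Brunn--Minkowski inequality from convexity, with Theorem \ref{S} in the place of homogeneity. We set $a_p(\R^N)=+\infty$.

\begin{theorem}\label{BM}
Let $1<p\le2$ and $K,L\in\K$. Then
\[
a_p(K+L)\ge a_p(K)+a_p(L).
\]
Equality holds if and only if $K$ and $L$ are parallel strips.
\end{theorem}

\begin{proof}
Put $b=a_p(K)+a_p(L)$ and $t=a_p(K)/b\in(0,1)$. By Theorem \ref{S},
\[
\lambda_p\Bigl(\frac Kt\Bigr)\le\ell(b),\qquad\lambda_p\Bigl(\frac L{1-t}\Bigr)\le\ell(b).
\]
By Proposition \ref{approx} we may apply \eqref{convex} to these two sets. We obtain
\[
\lambda_p(K+L)\le t\,\lambda_p\Bigl(\frac Kt\Bigr)+(1-t)\,\lambda_p\Bigl(\frac L{1-t}\Bigr)\le\ell(b),
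\]
which is the claim. The last inequality is strict unless both sets are strips. The sum of two strips that are not parallel is $\R^N$, while for parallel strips the widths add.
\end{proof}

Let $\lambda_p^E$ denote the Euclidean principal frequency, defined by \eqref{eigen} with the Lebesgue measure in place of $\gamma_N$.

\begin{corollary}\label{eucl}
Let $1<p\le2$ and $K\in\K$. If $\lambda_p^E(K)=\lambda_p^E(S_a)$, then $\lambda_p(K)\le\lambda_p(S_a)$, with equality only if $K$ is a strip.
\end{corollary}

\begin{proof}
Put $a_p^E(K)=\bigl(\lambda_p^E(S_1)/\lambda_p^E(K)\bigr)^{1/p}$, so that the hypothesis reads $a=a_p^E(K)$. If $K$ is bounded, then $R^p\lambda_p(RK)\to\lambda_p^E(K)$ as $R\to0^+$, because $e^{-R^2|x|^2/2}\to1$ uniformly on $K$. The same argument on an interval gives $b^p\ell(b)\to\lambda_p^E(S_1)$ as $b\to0^+$. Hence
\begin{equation}\label{limit}
\lim_{R\to0^+}\frac{a_p(RK)}R=a_p^E(K),
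\end{equation}
and Theorem \ref{S} gives $a_p(K)\ge a_p^E(K)$. Exhausting $K$ by the sets $K_n$ extends this inequality to all of $\K$. If $K$ is not a strip, then $a_p(K)>2a_p(K/2)\ge a_p^E(K)$.
\end{proof}

\begin{remark}
Apply Theorem \ref{BM} to $RK$ and $RL$, with $K,L$ bounded, and let $R\to0^+$. By \eqref{limit}, we recover for symmetric convex sets the superadditivity of $(\lambda_p^E)^{-1/p}$ proved in \cite{BL,CCS}.

In contrast with the Euclidean case, $a_p$ is not concave. Let $K$ not be a strip, and put $c=\frac43a_p(\frac34K)<a_p(K)$. For small $\varepsilon>0$, Theorem \ref{S} gives
\[
a_p\bigl(\tfrac12K+\tfrac12\varepsilon K\bigr)\le\tfrac12(1+\varepsilon)\,c<\tfrac12a_p(K).
\]
\end{remark}

\begin{remark}
Neither symmetry nor convexity can be dropped in Theorem \ref{S}. The convex set $\{x_1<0\}$ and the symmetric set $\{x_1x_2>0\}$ have positive eigenvalues and are invariant under dilation.
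\end{remark}

\section{Explicit statements when \texorpdfstring{$p=2$ and $p=1$}{p=2 and p=1}}\label{expl}

For $p=2$ the equation on the strip is $-U''+\tau U'=\lambda U$. Its even solution with $U(0)=1$ is the Kummer function
\[
U(\tau)=M\Bigl(-\frac\lambda2,\frac12,\frac{\tau^2}2\Bigr).
\]
Thus $a_2(K)$ is the first positive zero of $U$ for $\lambda=\lambda_2(K)$. For example, $U=1-\tau^2$ when $\lambda=2$. Hence, in every dimension,
\[
\lambda_2(K)\le2\quad\Longrightarrow\quad\lambda_2(RK)\le\lambda_2(S_R)\quad\text{for all }R\ge1.
\]

An integration by parts in \eqref{J} gives $2J(K)=\int_K(N-|x|^2)u^2\di\gamma_N$. Theorem \ref{integral} is therefore a sharp bound for the second moment of the ground state.

\begin{corollary}
Let $p=2$, $K\in\K$ and $a=a_2(K)$. Then
\[
\int_K|x|^2u^2\di\gamma_N\le N-1+\frac{\int_0^a\tau^2U^2\phi_1\di\tau}{\int_0^aU^2\phi_1\di\tau},
\]
with equality only if $K$ is a strip.
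\end{corollary}

For $p=1$, formula \eqref{eigen} defines the Gaussian Cheeger constant, which we denote by $h_\gamma(\Omega)$. For a strip it equals
\[
h_\gamma(S_a)=\frac{\phi_1(a)}{\int_0^a\phi_1}.
\]
Indeed, if $v$ vanishes at $\pm a$, then $\int_{-a}^a|v'|\phi_1\ge2\phi_1(a)\max|v|$, and the resulting lower bound is approached as $v$ tends to $\chi_{(-a,a)}$. This function of $a$ decreases strictly from $+\infty$ to $0$, so \eqref{width} also defines $a_1(K)$.

\begin{corollary}
For $K,L\in\K$ and $R\ge1$ we have
\[
a_1(RK)\ge R\,a_1(K),\qquad a_1(K+L)\ge a_1(K)+a_1(L).
\]
\end{corollary}

\begin{proof}
Fixing a test function in \eqref{eigen} shows that $\limsup_{p\to1^+}\lambda_p(\Omega)\le h_\gamma(\Omega)$. Using $|v|^p$ as a test function for $h_\gamma$, together with H\"older's inequality, gives $\lambda_p(\Omega)\ge(h_\gamma(\Omega)/p)^p$. Hence $\lambda_p(\Omega)\to h_\gamma(\Omega)$ for every open set $\Omega$. Since $h_\gamma(S_a)$ is strictly decreasing in $a$, it follows that $a_p(K)\to a_1(K)$ for every $K\in\K$. We conclude by letting $p\to1^+$ in Theorems \ref{S} and \ref{BM}.
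\end{proof}

\section{Appendix}\label{app}

\begin{proof}[Proof of Proposition \ref{approx}]
Every function in $C_0^\infty(K)$ is supported in some $K_n$, so $\lambda_p(K_n)$ decreases to $\lambda_p(K)$. Since $tK_n+(1-t)L_n\subset tK+(1-t)L$, inequality \eqref{convex} passes to the limit.

By Theorem \ref{known}, each $u_n$ is log-concave, and it is even by simplicity. Extended by zero, the functions $u_n$ are bounded in $W_0^{1,p}(K,\phi_N)$. A subsequence converges to a function $u\ge0$ weakly in this space, strongly in $L^p(K,\phi_N)$ and almost everywhere. By lower semicontinuity, $u$ is a normalized first eigenfunction of $K$. In particular, it is positive and $C^1$ in $K$.

The convex functions $-\log u_n$ converge to $-\log u$ on a dense subset of $K$, and hence locally uniformly \cite[Theorem 10.8]{Ro}. Thus $-\log u$ is even and convex. All these functions are differentiable, so their gradients converge as well \cite[Theorem 25.7]{Ro}.
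\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
After rescaling, $a^p\ell(a)$ is the first eigenvalue of $(-1,1)$ with weight $e^{-a^2\tau^2/2}$. Hence $\ell$ is positive and continuous, and $\ell(a)\to+\infty$ as $a\to0^+$. The test function $\min\{1,a-|\tau|\}$ shows that $\ell(a)\to0$ as $a\to+\infty$.

Write $U_a$ for the eigenfunction of $(-a,a)$ with $U_a(0)=\max U_a=1$. When $a$ stays in a compact subset of $(0,+\infty)$, the functions $U_a(a\,\cdot)$ are bounded in $W_0^{1,p}(-1,1)$. By compactness, lower semicontinuity and simplicity, they depend continuously on $a$ in the uniform norm. By \eqref{intU}, so do their derivatives. Therefore
\[
\beta(a,R)=\frac{\int_0^a\tau\,U_a|U_a'|^{p-1}e^{-R^2\tau^2/2}\di\tau}{\int_0^aU_a^p\,e^{-R^2\tau^2/2}\di\tau}
\]
is continuous in $(a,R)$, and $\beta(a,1)=j(a)$.

On a bounded interval, the proof of \eqref{dil1} works for every $R>0$. Applying it to the pairs $(a,R)$ and $(Ra,1/R)$, we obtain
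\[
-R^{p-2}(R^2-1)\,\beta(Ra,1/R)\le R^p\ell(Ra)-\ell(a)\le-(R^2-1)\,\beta(a,R).
\]
Hence $R\mapsto R^p\ell(Ra)$ is differentiable at $R=1$, with derivative $-2j(a)$. This is \eqref{shape}, which also shows that $\ell'$ is continuous and negative.
\end{proof}

\end{document}
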